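\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb, amsmath, amsfonts}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{dsfont}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\newcommand{\set}[1]{\left\{ #1\right\}}
\newcommand{\p}[1]{\left( #1 \right)^{\langle p-1 \rangle}}
\newcommand{\sse}{\subseteq}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\cc}{cap}
\DeclareMathOperator{\sgn}{sgn}
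\DeclareMathOperator{\Div}{div}

\title[Khas'minski\u{\i} Potentials on Graphs]{A Short Proof of the Khas'minski\u{\i} Characterization of $p$-Parabolicity on Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Adriani, Fischer and Setti proved that, for $p\in(1,\infty)$, an infinite locally summable graph is $p$-parabolic if and only if it carries a function which tends to infinity and is $p$-superharmonic off a finite set, and that this function can be taken of finite energy. We give a short, self-contained proof. The function is obtained in one step, as any maximal element of a set defined by an explicit inequality, and the converse follows from one summation by parts. No obstacle problem, Banach space theory or comparison principle is used. As applications we recover the Poincar\'e-, Ahlfors- and Kelvin-Nevanlinna-Royden-type characterizations.
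\\[4mm]
\noindent 2020 {\em Mathematics Subject Classification.} Primary 39A12; Secondary 31C20; 31C45.
\end{abstract}

\maketitle

\section{Introduction}

Let $G=(X,b,m)$ be an infinite connected weighted graph. A vertex may have infinitely many neighbors, as long as the weights of its edges have a finite sum. For $p\in(1,\infty)$, the graph is $p$-parabolic if every finite set admits a finitely supported cut-off function $\phi$ with arbitrarily small $p$-energy
\[
\E_p(\phi)=\frac12\sum_{x,y\in X}b(x,y)\abs{\phi(x)-\phi(y)}^p .
\]
This note concerns the description of this property by \emph{Khas'minski\u{\i} potentials}, that is, by functions which tend to infinity and are $p$-superharmonic off a finite set.

In the linear case $p=2$, the criterion goes back to Khas'minski\u{\i} \cite{Kha60} for diffusions; for Markov chains see \cite{MSZ78}. On locally finite recurrent graphs the potential can even be chosen harmonic off one vertex \cite{NP25}. A superharmonic potential is easy to build in this case, by summing a series of bounded superharmonic functions. For $p\neq2$, where the theory on graphs begins with Yamasaki \cite{Yam77}, sums no longer preserve superharmonicity. Valtorta \cite{Val12} overcame this on manifolds by solving a sequence of obstacle problems, see also \cite{MV13}, and Hattori, Kasue and Ohkubo \cite{HKO21} treated locally finite networks.

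The characterization for all locally summable graphs is due to Adriani, Fischer and Setti \cite[Sections~3.9 and~3.10]{AFS25}. They give two constructions of the potential. The shorter one, which is the simplest we know of, has two stages. First, a function $f$ of finite energy which tends to infinity is obtained as a series in the Banach space of finite energy functions, following Lenz, Puchert and Schmidt \cite{LPS24}. Then the uniform convexity of that space is used to minimize the energy above the obstacle $f$. Their proof of the converse passes through the comparison principle, the weak maximum principle at infinity and a Liouville theorem, which in turn rests on the construction of capacitary potentials.

We replace both stages of the construction by one observation. On a $p$-parabolic graph, consider the functions $u\geq0$ which vanish on a given non-empty finite set and satisfy
\[
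\E_p(u)^{1/p}+\limsup_{x\to\infty}2^{-u(x)}\leq 1 .
\]
\emph{Every pointwise maximal such function is a Khas'minski\u{\i} potential.} If it were not $p$-superharmonic, it could be raised at one vertex. If it did not tend to infinity, it could be raised by $1$ near infinity, since this halves the second term and costs arbitrarily little in the first. The zero function satisfies the inequality, so nothing has to be constructed beforehand. For the converse we check directly that truncations of the potential are cut-off functions of small energy.

The individual moves have precedents. Raising a function where it fails to be superharmonic is the idea behind Poincar\'e's sweeping and Perron's method. Raising it by $1$ near infinity at small cost is the induction step of \cite{Val12}. The use of a maximal element in place of an iteration is in the spirit of the ordering principle of Br\'ezis and Browder \cite{BB76}, and testing with truncations is the usual way to Caccioppoli-type estimates, see \cite{HKM93}. Our contribution is the inequality above, which lets a single appeal to maximality deliver all properties of the potential.

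Section~\ref{sec:setting} fixes the notation and verifies three elementary formulae. Section~\ref{sec:K} contains the theorem and its entire proof. In Section~\ref{sec:appl}, which that proof does not use, we deduce several other characterizations from \cite{AFS25}.

\section{Setting the Scene}\label{sec:setting}

\subsection{Graphs and the $p$-Laplacian}
We use the notation of \cite{AFS25} and fix $p\in(1,\infty)$. A \emph{graph} $G=(X,b,m)$ consists of a countably infinite set $X$, a function $m\colon X\to(0,\infty)$, and a symmetric function $b\colon X\times X\to[0,\infty)$ such that
\[
b(x,x)=0\quad\text{and}\quad \deg(x):=\sum_{y\in X}b(x,y)<\infty,\qquad x\in X.
\]
We write $x\sim y$ if $b(x,y)>0$, and assume that any two vertices are joined by a finite path.

Let $C(X)$ be the space of real functions on $X$, and $C_c(X)$ the subspace of finitely supported ones. For $u\in C(X)$ put $u_+:=\max\set{u,0}$, $u_-:=(-u)_+$, $\nabla_{x,y}u:=u(x)-u(y)$ and
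\[
\limsup_{x\to\infty}u(x):=\inf_{S\sse X\text{ finite}}\ \sup_{X\setminus S}u .
\]
We say that $u$ \emph{tends to infinity} if $\set{u\leq M}$ is finite for each $M\in\RR$.

Write $\p{a}:=\abs{a}^{p-1}\sgn(a)$, which is odd and strictly increasing in $a\in\RR$. The \emph{$p$-Laplacian} is
\[
\Delta_pu(x):=\frac1{m(x)}\sum_{y\in X}b(x,y)\p{\nabla_{x,y}u},
\]
and $F^p(V)$ is the set of $u\in C(X)$ for which this sum converges absolutely at each point of $V\sse X$. Such a function is \emph{$p$-superharmonic} on $V$ if $\Delta_pu\geq0$ on $V$, and \emph{$p$-subharmonic} on $V$ if $\Delta_pu\leq0$ on $V$.

\subsection{Energy and Capacity}
Let $D^p:=\set{u\in C(X):\E_p(u)<\infty}$. By Minkowski's inequality, $\E_p^{1/p}$ is a seminorm on $D^p$. Composing a function with a $1$-Lipschitz map $\RR\to\RR$ does not increase its energy. We have $C_c(X)\sse D^p\sse F^p(X)$, because $\E_p(\mathds{1}_x)=\deg(x)$ and $\abs{a}^{p-1}\leq1+\abs{a}^p$.

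\begin{definition}
The \emph{$p$-capacity} of a finite set $K\sse X$ is
\[
\cc_p(K):=\inf\set{\E_p(\phi):\phi\in C_c(X),\ \phi\geq1\text{ on }K}.
\]
The graph is \emph{$p$-parabolic} if all finite sets have $p$-capacity zero, and \emph{$p$-hyperbolic} if not.
\end{definition}

The following standard formulae are all the preparation we need.

\begin{lemma}\label{lem:basic}
Let $o,x\in X$, $u\in D^p$ and $\phi\in C_c(X)$. Then, with a constant $C(o,x)$ independent of $u$,
\begin{align}
\abs{u(x)-u(o)}&\leq C(o,x)\,\E_p(u)^{1/p},\label{eq:path}\\
\frac{d}{dt}\Big|_{t=0}\E_p(u+t\mathds{1}_x)&=p\,m(x)\Delta_pu(x),\label{eq:derivative}\\
\E_p(\phi)&=\sum_{z\in X}\phi(z)\Delta_p\phi(z)m(z).\label{eq:Green}
\end{align}
\end{lemma}

\begin{proof}
For \eqref{eq:path}, add up the bounds $\abs{\nabla_{y,z}u}\leq b(y,z)^{-1/p}\E_p(u)^{1/p}$ over the edges $y\sim z$ of a path from $o$ to $x$.

The part of $\E_p(u+t\mathds{1}_x)$ which depends on $t$ is $\sum_yb(x,y)\abs{\nabla_{x,y}u+t}^p$. For $\abs{t}\leq1$, the derivatives of its terms have the summable bound $p\,b(x,y)(\abs{\nabla_{x,y}u}+1)^{p-1}$. Differentiating term by term gives \eqref{eq:derivative}.

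The right-hand side of \eqref{eq:Green} is the absolutely convergent sum $\sum_{z,y}b(z,y)\p{\nabla_{z,y}\phi}\phi(z)$. Averaging it with the same sum with $z$ and $y$ interchanged gives $\E_p(\phi)$.
\end{proof}

\section{The Khas'minski\u{\i}-type Characterization}\label{sec:K}

\begin{theorem}[Adriani-Fischer-Setti]\label{thm:main}
Let $K\sse X$ be finite and non-empty. The following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item\label{K1} $G$ is $p$-parabolic.
\item\label{K2} $\cc_p(K)=0$.
\item\label{K3} Some non-negative $\kappa\in D^p$ vanishes on $K$, is $p$-superharmonic on $X\setminus K$ and tends to infinity.
\item\label{K4} Some $\kappa\in F^p(X\setminus K)$ is $p$-superharmonic on $X\setminus K$ and tends to infinity.
\end{enumerate}
\end{theorem}

\begin{proof}
The implications \ref{K1} $\implies$ \ref{K2} and \ref{K3} $\implies$ \ref{K4} are immediate.

\medskip
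\noindent\ref{K2} $\implies$ \ref{K3}: Put $L(u):=\limsup_{x\to\infty}2^{-u(x)}$, so that $L(u)=0$ exactly when $u$ tends to infinity. We order the set
\[
\cA:=\set{u\in D^p:\ u\geq0,\ u=0\text{ on }K,\ \E_p(u)^{1/p}+L(u)\leq1}
\]
pointwise. It contains the zero function.

\smallskip
\textit{1st claim: $\cA$ has a maximal element $\kappa$.}
By Zorn's lemma, it suffices to show that the pointwise supremum $v$ of a non-empty chain $\cC\sse\cA$ belongs to $\cA$. It is finite everywhere by \eqref{eq:path} with $o\in K$, it is non-negative, and it vanishes on $K$. Every $u\in\cC$ satisfies $u\leq v$, and hence
\[
\E_p(u)^{1/p}\leq1-L(u)\leq1-L(v).
\]
As $\cC$ is totally ordered, $v$ can be approximated uniformly on any finite set by members of $\cC$. So every finite partial sum of $\E_p(v)$ is at most $(1-L(v))^p$, and $v\in\cA$.

\smallskip
\textit{2nd claim: $\kappa$ is $p$-superharmonic on $X\setminus K$.}
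Suppose that $\Delta_p\kappa(x)<0$ at some $x\notin K$. By \eqref{eq:derivative}, for small $t>0$ the function $\kappa+t\mathds{1}_x$ has less energy than $\kappa$. It has the same value of $L$, so it lies in $\cA$, contrary to maximality.

\smallskip
\textit{3rd claim: $\kappa$ tends to infinity.}
Suppose that $L(\kappa)>0$. By \ref{K2}, there is $\phi\in C_c(X)$ with $\phi\geq1$ on $K$ and $\E_p(\phi)^{1/p}\leq L(\kappa)/2$. The function $w:=\kappa+(1-\phi)_+\geq\kappa$ vanishes on $K$ and equals $\kappa+1$ off a finite set. Thus $w\neq\kappa$, $L(w)=L(\kappa)/2$, and
\[
\E_p(w)^{1/p}+L(w)\leq\E_p(\kappa)^{1/p}+\E_p(\phi)^{1/p}+\tfrac12L(\kappa)\leq\E_p(\kappa)^{1/p}+L(\kappa)\leq1 .
\]
So $w\in\cA$, again contrary to maximality.

\medskip
\noindent\ref{K4} $\implies$ \ref{K1}: Since $\kappa$ tends to infinity, it is bounded below, and after adding a constant we have $\kappa\geq0$. Then
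\begin{equation}\label{eq:en}
e_n:=(1-\kappa/n)_+\in C_c(X),\qquad 0\leq e_n\nearrow1\ \text{ pointwise}.
\end{equation}
If $x\notin K$ and $e_n(x)>0$, then $\nabla_{x,y}e_n\leq-\nabla_{x,y}\kappa/n$ for all $y$, and so $\Delta_pe_n(x)\leq-n^{1-p}\Delta_p\kappa(x)\leq0$. Therefore only vertices of $K$ can contribute positive terms to \eqref{eq:Green} for $\phi=e_n$, and
\[
\E_p(e_n)\leq\sum_{x\in K}\sum_{y\in X}b(x,y)\abs{\nabla_{x,y}e_n}^{p-1}.
\]
The right-hand side tends to $0$ by dominated convergence, since $\abs{\nabla_{x,y}e_n}\leq 1$ and $\sum_{x\in K}\deg(x)<\infty$. On any finite set $S$ we have $2e_n\geq1$ for large $n$, whence $\cc_p(S)\leq2^p\E_p(e_n)\to0$.
\end{proof}

\begin{remark}
Nothing is lost by assuming $K\neq\emptyset$. A function which tends to infinity attains its minimum. If it were $p$-superharmonic on all of $X$, every neighbor of a minimum point would be a minimum point, and the function would be constant. So there are no potentials for $K=\emptyset$.
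\end{remark}

\begin{remark}
The argument of \cite{BB76} replaces Zorn's lemma by a sequence of choices. Enumerate $X=\set{x_1,x_2,\ldots}$ and let $\Phi(u):=\sum_k2^{-k}\arctan u(x_k)$. Starting from $u_0=0$, choose $u_{n+1}$ in $\set{u\in\cA:u\geq u_n}$ so that $\Phi(u_{n+1})$ is within $2^{-n}$ of the supremum of $\Phi$ on this set. Then $\kappa:=\sup_nu_n$ lies in $\cA$, as shown above. Any $w\in\cA$ with $w\geq\kappa$ satisfies $\Phi(w)\leq\Phi(\kappa)+2^{-n}$ for all $n$, so $w=\kappa$.
\end{remark}

\section{Applications}\label{sec:appl}

Since Theorem~\ref{thm:main} was proved from the definitions, it can serve as the starting point for other characterizations. The statements below are from \cite[Sections~3.3--3.6 and~3.9]{AFS25}, and the deductions use standard arguments.

\begin{corollary}[Poincar\'e-type characterization]
The graph is $p$-hyperbolic if and only if each finite $K\sse X$ admits a constant $C$ with $\sum_{x\in K}\abs{\phi(x)}^p\leq C\,\E_p(\phi)$ for all $\phi\in C_c(X)$.
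\end{corollary}

\begin{proof}
The inequality for one non-empty $K$ gives $\cc_p(K)>0$. Conversely, on a $p$-hyperbolic graph every vertex has positive capacity by Theorem~\ref{thm:main}, and by homogeneity $C=\sum_{x\in K}\cc_p(\set{x})^{-1}$ works.
\end{proof}

For $V\sse X$, let $\partial_eV$ be the set of vertices outside $V$ with a neighbor in $V$, and let $\overline V:=V\cup\partial_eV$. Put $q:=p/(p-1)$. An \emph{$\ell^q$-flow} is a skew-symmetric function $F\colon X\times X\to\RR$ with $\sum_{x,y}b(x,y)\abs{F(x,y)}^q<\infty$. Its divergence is the absolutely convergent sum $\Div F(x):=m(x)^{-1}\sum_yb(x,y)F(x,y)$. For the origins of the criteria involving flows see \cite{Lyo83,GT99}.

\begin{corollary}
The following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item\label{C1} $G$ is $p$-parabolic.
\item\label{C2} \emph{(Ahlfors)} If $\emptyset\neq V\subsetneq X$, and $u$ is $p$-subharmonic on $V$ and bounded above on $\overline V$, then $\sup_{\overline V}u=\sup_{\partial_eV}u$.
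\item\label{C3} \emph{(Weak maximum principle)} If $u\in F^p(X)$ is non-constant and bounded above, and $\gamma<\sup u$, then $\Delta_pu>0$ somewhere on $\set{u>\gamma}$.
\item\label{C4} \emph{(Liouville)} Every $p$-superharmonic function on $X$ which is bounded below is constant.
\item\label{C5} \emph{(Kelvin-Nevanlinna-Royden)} If $F$ is an $\ell^q$-flow and one of $(\Div F)_\pm$ lies in $\ell^1(X,m)$, then $\sum_x\Div F(x)m(x)=0$.
\item\label{C6} \emph{(Green's formula)} If $F$ is an $\ell^q$-flow with $\Div F\in\ell^1(X,m)$ and $g\in D^p$ is bounded, then
\[
\sum_{x\in X}g(x)\Div F(x)m(x)=\frac12\sum_{x,y\in X}b(x,y)F(x,y)\nabla_{x,y}g .
\]
\end{enumerate}
\end{corollary}

\begin{proof}
\ref{C1} $\implies$ \ref{C2}: Pick $o\notin V$ and take $\kappa$ from Theorem~\ref{thm:main}~\ref{K3} with $K=\set{o}$. Suppose that $u$ exceeds $\sup_{\partial_eV}u$ somewhere in $V$. Then so does $u-\epsilon\kappa$ for a small $\epsilon>0$. As $0\leq\kappa$ tends to infinity, $u-\epsilon\kappa$ attains its maximum over $\overline V$, and the set $Z$ of maximum points lies in $V$. For $x\in Z$ we have $\nabla_{x,y}u\geq\nabla_{x,y}(\epsilon\kappa)$ for all $y\sim x$, whereas $\Delta_pu(x)\leq0\leq\Delta_p(\epsilon\kappa)(x)$. So equality holds for all $y\sim x$, which means that these vertices lie in $Z$. By connectedness $Z=X$, contradicting $o\notin V$.

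\noindent\ref{C2} $\implies$ \ref{C3}: Increase $\gamma$ so that $\inf u<\gamma<\sup u$. If $\Delta_pu\leq0$ on $V:=\set{u>\gamma}$, then \ref{C2} gives $\sup u\leq\gamma$, which is false.

\noindent\ref{C3} $\implies$ \ref{C4}: Apply \ref{C3} to the negative of the function.

\noindent\ref{C1} $\implies$ \ref{C5}, \ref{C6}: Let $g\in D^p$ be bounded and take $e_n$ from \eqref{eq:en}. Interchanging the variables as in the proof of \eqref{eq:Green}, we get
\[
\sum_{x\in X}e_n(x)g(x)\Div F(x)m(x)=\frac12\sum_{x,y\in X}b(x,y)F(x,y)\bigl(e_n(x)\nabla_{x,y}g+g(y)\nabla_{x,y}e_n\bigr).
\]
Since $\E_p(e_n)\to0$, H\"older's inequality and dominated convergence show that the right-hand side tends to that of \ref{C6}. Dominated convergence on the left gives \ref{C6}. For \ref{C5}, take $g=1$ and apply monotone convergence to $e_n(\Div F)_\pm$.

\noindent Each of \ref{C4}, \ref{C5}, \ref{C6} $\implies$ \ref{C1}: Let $G$ be $p$-hyperbolic and $o\in X$, so that $\cc_p(\set{o})>0$. Exhaust $X$ by increasing finite sets $X_n\ni o$. Let $u_n$ minimize $\E_p$ among the functions which equal $1$ at $o$ and vanish off $X_n$. By truncation and compactness, there is such a minimizer with values in $[0,1]$. Now \eqref{eq:derivative} gives $\Delta_pu_n=0$ on $X_n\setminus\set{o}$, and then \eqref{eq:Green} gives
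\[
\cc_p(\set{o})\leq m(o)\Delta_pu_n(o)=\E_p(u_n)\leq\E_p(\mathds{1}_o).
\]
A subsequence converges pointwise to some $u\colon X\to[0,1]$. By Fatou's lemma $u\in D^p$, and by dominated convergence $\Delta_pu(o)>0$ and $\Delta_pu=0$ elsewhere. Thus $u$ violates \ref{C4}. The $\ell^q$-flow $F(x,y):=\p{\nabla_{x,y}u}$ has divergence $\Delta_pu$, so it violates \ref{C5}, and also \ref{C6} with $g=1$.
\end{proof}

The function $u$ in the last step is bounded, so the equivalence persists if \ref{C2}, \ref{C3} and \ref{C4} are required only of bounded functions.

\end{document}
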